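\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pr}{\noindent{\it Proof:} }
\title[Holomorphy of differentiable functions]{Holomorphy of differentiable functions on singular analytic spaces with effective estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32C20, 32B10, 32S05, 13D02}
\keywords{Analytic spaces, weakly holomorphic functions, divided differences, effective bounds.}

\begin{document}
\pagestyle{plain}

\begin{abstract}
Let $X$ be an analytic subset of $\cc^n$. By theorems of Malgrange and Spallek, a $C^k$ function which is holomorphic on the regular part of $X$ is holomorphic on $X$ when $k$ is large. We first determine how large $k$ has to be when $X$ is algebraic of dimension $p$ and degree $d$: the value $d^{2^{p+3}}$ always suffices, and $d^{2^{cp}}$ derivatives can be needed. For a curve germ of Milnor number $\mu$ and multiplicity $m$, we then prove the sharp bound $\lceil(\mu+m-1)/6\rceil$. For Cohen--Macaulay varieties the optimal order is $d^2$. Finally we compute the least $k$ for every weighted homogeneous plane curve. The proofs use interpolation and divided differences between the sheets of $X$.
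\end{abstract}
\maketitle

\section{Introduction}
On a singular space, a bounded function which is holomorphic on the regular part need not be holomorphic. Several ways of measuring this defect have been studied: Lipschitz regularity by Pham and Teissier \cite{PT}, H\"older regularity by Bernard and Rangachev \cite{BR}, residue currents by Andersson \cite{An}, and growth estimates for extensions by Alexandre and Mazzilli \cite{AM}.

Our subject is differentiability. Let $X$ be a reduced analytic set of pure dimension in an open subset of $\cc^n$, and let $F$ be a $C^k$ function near a point $a\in X$ whose restriction to $X_{\rm reg}$ is holomorphic. Does $F$ coincide on $X$, near $a$, with a holomorphic function of $\cc^n$?

Malgrange proved in \cite{Ma} that the answer is affirmative for $k=\infty$. Spallek showed in \cite{Sp} that a finite $k$, independent of $F$, is enough; see also Siu \cite{Si}, and \cite{An} for a proof by residues. We denote by $\kappa(X,a)$ the least integer $k\geq0$ for which the answer is affirmative for every $F$. Following Becker \cite{Be2}, we call it the critical degree of differentiability.

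These proofs give no value for $\kappa$. Bloom \cite{Bl} showed that $k=1$ does not suffice in general. Becker and Polking \cite{BP} studied the case of curves, and Becker \cite{Be2} found two plane curves with the same characteristic pairs and different critical degrees. The most general estimate we know is in \cite{Be1}. There Becker bounds $\kappa$ by the conduction number, the least power of the ideal of the singular locus which multiplies weakly holomorphic functions into holomorphic ones. His estimate holds for curves and hypersurfaces, and for other varieties outside a subvariety of codimension two. This leaves open the problem of estimating $\kappa$ at an arbitrary point of an arbitrary variety, for which, to our knowledge, no explicit bound has been given.

\medskip
We solve this problem for algebraic sets. Let $K(d,p)$ be the supremum of $\kappa(X,a)$ over all $n$, all algebraic sets $X\subset\cc^n$ of pure dimension $p$ and degree at most $d$, and all $a\in X$.

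\begin{theorem}\label{thA}
\begin{enumerate}[(i)]
\item For all $d\geq2$ and $p\geq1$, we have $K(d,p)\leq d^{2^{p+3}}$.
\item There exist absolute constants $c>0$ and $p_0$ such that $K(d,p)\geq d^{2^{cp}}$ for all $p\geq p_0$ and $d\geq6^p$. The examples can be taken irreducible.
\end{enumerate}
\end{theorem}

In particular, no polynomial in the degree bounds $\kappa$ in all dimensions. The exceptional set in Becker's estimate is also really needed: in Example \ref{excond} we give surfaces with an isolated singularity, conduction number $1$ and arbitrarily large critical degree.

For curves the situation is much better. If a reduced curve germ has $r$ branches and delta invariant $\delta$, its Milnor number is $\mu=2\delta-r+1$ (see \cite{BG}).

\begin{theorem}\label{thB}
Let $(X,a)$ be a reduced curve germ in $\cc^n$, of multiplicity $m$ and Milnor number $\mu$. Then
$$\kappa(X,a)\leq\left\lceil\frac{\mu+m-1}{6}\right\rceil.$$
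Equality holds for the curves $y^3=x^q$, $q\geq3$, and $y^4=x^q$, $q\geq4$.
\end{theorem}

This bound and Becker's are not comparable in general: his is better for ordinary points of high multiplicity, ours for highly tangent sheets of low multiplicity. By slicing, Theorem \ref{thB} extends to spaces satisfying Serre's condition $S_2$, among which are hypersurfaces and all Cohen--Macaulay spaces.

\begin{theorem}\label{thC}
Let $X$ be of pure dimension $p$ and satisfy $S_2$ at $a$. Let $\pi:(X,a)\to(\cc^p,0)$ be a finite holomorphic map, and let $\ell$ be the largest multiplicity of a component of its discriminant divisor. Then $\kappa(X,a)\leq\lceil\ell/6\rceil$. If moreover $X$ is algebraic of degree $d$, then
$$\kappa(X,a)\leq\left\lceil d(d-1)/6\right\rceil.$$
For all $d\geq6$ and $p\geq1$, there is a hypersurface of degree $d$ in $\cc^{p+1}$ with $\kappa(X,0)\geq\lfloor d/3\rfloor^2$.
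\end{theorem}

Our last result is an exact formula. After possibly exchanging the variables, a singular reduced weighted homogeneous plane curve has an equation
\begin{equation}\label{wh}
x^\varepsilon P(x,y)=0,\qquad P(x,y)=\prod_{i=1}^m(y-c_ix^\lambda)\in\cc[x,y],
\end{equation}
where $\lambda\geq1$ is rational, $\varepsilon\in\{0,1\}$, $m+\varepsilon\geq2$ and the $c_i$ are pairwise distinct. We set $w_i=\prod_{j\neq i}(c_i-c_j)^{-1}$ and
$$W=\lambda(m-1)-1+\varepsilon,\qquad
\nu=\min\Big\{\alpha+\beta:\ \sum_{i=1}^m w_i\,c_i^\alpha\,\overline{c_i}^{\,\beta}\neq0\Big\}.$$
Thus $\nu$ is the least degree of a polynomial in $c$ and $\overline c$ whose divided difference at $c_1,\ldots,c_m$ is not zero. We have $\nu\leq m-1$.

\begin{theorem}\label{thD}
For the curve \eqref{wh},
$$\kappa(X,0)=\left\lceil\max\left(W-(\lambda-1)\nu,\ W/\lambda\right)\right\rceil.$$
\end{theorem}

The irreducible curves $y^m=x^q$ were already studied in \cite{Bl,BP}, and we claim no novelty for them. In general $\nu$ depends on the real geometry of the points $c_i$. We will deduce that $\kappa$ is neither invariant under Galois conjugation nor upper semicontinuous. We do not obtain a formula for every curve, nor the best constants in Theorem \ref{thA} and in the degree bounds of Theorem \ref{thC}.

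\smallskip
Like Spallek and Siu, we compare $F$ with its Taylor polynomials. We then test holomorphy by interpolating between the sheets of $X$ and estimating divided differences, a technique used in \cite{AM} to extend weakly holomorphic functions. The varieties of Theorem \ref{thA}(ii) are the Rees-like algebras of McCullough and Peeva \cite{MP}, built on the ideals of Mayr and Meyer \cite{MM}.

\medskip
The plan is the following. Section \ref{sec2} contains the notations and three lemmas. We prove Theorem \ref{thA} in Section \ref{sec3}, the upper bounds of Theorems \ref{thB} and \ref{thC} in Section \ref{sec4}, and Theorem \ref{thD} in Section \ref{sec5}. The examples of Section \ref{sec6} give the sharpness statements.

\section{Notations and tools}\label{sec2}
\subsection{Notations}
We denote by $\oo_z$ the ring of holomorphic germs of the ambient space at $z$, and by $\mm_z$ its maximal ideal. A function is weakly holomorphic on $X$ if it is holomorphic on $X_{\rm reg}$ and locally bounded on $X$. The letter $\chi$ stands for a smooth compactly supported function on $[0,+\infty)$, equal to $1$ on a sufficiently long interval $[0,C]$. Restriction to a slice shows that $\kappa(X\times\cc,(a,0))\geq\kappa(X,a)$.

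The divided difference of values $u_i$ at distinct points $y_i$ is
$$u[y_1,\ldots,y_m]=\sum_{i=1}^m\frac{u_i}{\prod_{j\neq i}(y_i-y_j)}.$$
Suppose that the $y_i=y_i(x)$ are the roots of a Weierstrass polynomial $P(x,y)$ and that $G$ is holomorphic near $0\in\cc^2$. For $\eta$ small and $x$ near $0$, Cauchy's formula gives
\begin{equation}\label{cauchy}
G(x,\cdot)[y_1,\ldots,y_m]=\frac1{2i\pi}\int_{|y|=\eta}\frac{G(x,y)}{P(x,y)}\,dy.
\end{equation}
This function of $x$ is holomorphic, and its value at $0$ is the coefficient of $y^{m-1}$ in $G(0,y)$.

\subsection{Differentiable functions}
Let $F$ be of class $C^k$ near $z_0$. We write $T$ for its Taylor polynomial of order $k$ at $z_0$, and $H$ for the holomorphic part of $T$, that is, the sum of the terms which do not involve $\overline{z-z_0}$.

\begin{lemma}\label{taylor}
Let $\gamma_1,\ldots,\gamma_m$ be holomorphic arcs with $\gamma_i(0)=z_0$ such that each $F\circ\gamma_i$ is holomorphic. Let $w_i\in\cc$ and $s\geq0$. If $\sum w_i(F-T)(\gamma_i(t))=o(|t|^s)$, then the holomorphic function $\sum w_i(F-H)\circ\gamma_i$ vanishes at $0$ to an order greater than $s$.
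\end{lemma}
\pr Call this function $\varphi$, and set $\psi=\sum w_i(T-H)\circ\gamma_i$. Then $\psi$ is a convergent series in $t$ and $\overline t$, all of whose monomials contain $\overline t$. Since $\varphi-\psi=o(|t|^s)$, the series of $\varphi-\psi$ has no term of degree at most $s$. Its pure powers of $t$ are those of $\varphi$.\qed

\begin{lemma}\label{hom}
Let $F$ be smooth on $\cc^n\setminus\{0\}$ and satisfy $F(s^{\lambda_1}z_1,\ldots,s^{\lambda_n}z_n)=s^WF(z)$ for $s>0$, where $1\leq\lambda_j\leq\lambda$. If $\lambda k<W$, then $F$, extended by $F(0)=0$, is of class $C^k$.
\end{lemma}
\pr Each derivative of order at most $k$ is weighted homogeneous of positive degree, so it tends to $0$ at the origin.\qed

\subsection{Interpolation between the sheets}\label{sheets}
Let $X\subset\cc^n$ be algebraic of pure dimension $p$ and degree $d\geq2$. We choose linear coordinates $(x,z')\in\cc^p\times\cc^{n-p}$ such that $|z'|\leq C(1+|x|)$ on $X$. The projection $\pi(x,z')=x$ is then finite of degree $d$ on $X$. Let $\zeta_1(x),\ldots,\zeta_d(x)$ be the points of a generic fiber. We choose a linear form $y$ in $z'$ which separates them, and we set
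$$y_i(x)=y(\zeta_i(x)),\qquad P(x,y)=\prod_{i=1}^d(y-y_i(x)).$$
This is a polynomial of total degree $d$. Outside the zero set $\Sigma$ of its discriminant, $\pi$ is an unramified covering.

For $g$ weakly holomorphic near a fiber $\pi^{-1}(x_0)$, we set
$$Q_g(x,y)=\sum_{i=1}^dg(\zeta_i(x))\prod_{j\neq i}(y-y_j(x)).$$
By Riemann's extension theorem, $Q_g\in\oo_{x_0}[y]$. Moreover
\begin{equation}\label{lag}
Q_g(x,y_i(x))=g(\zeta_i(x))\,\frac{\partial P}{\partial y}(x,y_i(x)).
\end{equation}
When $g=z'^\alpha$ we write $Q_\alpha$. By Liouville's theorem, $Q_\alpha$ is a polynomial of total degree at most $|\alpha|+d-1$. Let $J\subset\cc[x,y]$ be the ideal generated by $P$ and by the $Q_\alpha$ with $|\alpha|<d$. It is an ideal in $p+1$ variables, generated in degree at most $2d-2$.

\begin{lemma}\label{member}
The function $g$ is holomorphic on $X$ near $\pi^{-1}(x_0)$ if and only if $Q_g\in J\oo_{(x_0,y_0)}$ for all $y_0\in\cc$.
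\end{lemma}
\pr Each linear form $l$ in $z'$ satisfies on $X$ the equation $\prod_i(l-l(\zeta_i(x)))=0$, which is monic of degree $d$ with coefficients in $\cc[x]$. The powers $l^d$ span the forms of degree $d$. By induction on the degree, every polynomial is therefore equal on $X$ to a $\cc[x]$-linear combination of the $z'^\alpha$ with $|\alpha|<d$. Weierstrass division by the equations of the coordinates of $z'$ then shows that every $g$ holomorphic near the fiber can be written $g=\sum_{|\alpha|<d}\varphi_\alpha z'^\alpha$ with $\varphi_\alpha\in\oo_{x_0}$. Hence $Q_g=\sum\varphi_\alpha Q_\alpha$.

Conversely, $\oo_{x_0}[y]/(P)$ is the direct sum of the rings $\oo_{(x_0,y_0)}/(P)$, where $y_0$ runs over the distinct roots of $P(x_0,\cdot)$. So the hypothesis gives $Q_g\equiv\sum\psi_\alpha Q_\alpha$ modulo $P$, with $\psi_\alpha\in\oo_{x_0}[y]$. By \eqref{lag}, $g=\sum\psi_\alpha(x,y)z'^\alpha$ on $X\setminus\pi^{-1}(\Sigma)$, which is dense in $X$.\qed

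\section{Estimates for arbitrary algebraic sets}\label{sec3}
\subsection{A membership test of finite order}
We need two results on Gr\"obner bases. Dub\'e \cite{Du} proved that an ideal in $q+1$ variables, generated in degree at most $D$, has for every monomial order a Gr\"obner basis of degree at most
$$B=2\left(D^2/2+D\right)^{2^q}.$$

Now fix a local degree order in $q$ variables, so that the initial monomial of a power series is one of lowest degree. We write $\operatorname{in}(I)$ for the initial ideal of an ideal $I\subset\oo_0$. By Lazard's theorem \cite{La}, one obtains a standard basis of a polynomial ideal at $0$ by homogenizing the generators, taking a Gr\"obner basis for a suitable order, and dehomogenizing. So if $J\subset\cc[w_1,\ldots,w_q]$ is generated in degree at most $D$, then $\operatorname{in}(J\oo_0)$ is generated by monomials of degree at most $B$. After a translation, the same holds at every point.

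The use of initial ideals to get uniform estimates of the following kind goes back to Bierstone and Milman \cite{BM}.

\begin{proposition}\label{chev}
Let $J\subset\cc[w_1,\ldots,w_q]$ be generated in degree at most $D$, and let $N=qB$. Let $G$ be holomorphic near $a\in\cc^q$. If $G\in J\oo_w+\mm_w^N$ for all $w$ near $a$, then $G\in J\oo_a$.
\end{proposition}
\pr We keep $B$ and $N$ fixed and argue by induction on the number of variables, the case of no variable being trivial. Suppose that $G\notin J\oo_a$. Let $Z$ be the support of the coherent sheaf $\mathcal G=(J,G)/J$; it contains $a$.

Assume first that $a$ is isolated in $Z$, and take $a=0$. Set $I=J\oo_0$ and $I'=I+G\oo_0$. Since $I'/I$ has finite and positive dimension, the set $E$ of monomials in $\operatorname{in}(I')\setminus\operatorname{in}(I)$ is finite and not empty. Let $w^\alpha\in E$. If $\alpha_i\geq B$ for some $i$, then any generator of $\operatorname{in}(I)$ which divides $w_i^sw^\alpha$ also divides $w^\alpha$. All the monomials $w_i^sw^\alpha$ would then be in $E$, which is impossible. Hence $|\alpha|<N$. But $I'\subset I+\mm_0^N$, so an element of $I'$ with initial monomial $w^\alpha$ has the same initial monomial as some element of $I$. This contradicts $w^\alpha\notin\operatorname{in}(I)$.

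Assume now that $a$ is not isolated in $Z$. Some coordinate, say $w_1$, takes infinitely many values on $Z\cap U$, where $U$ is a small relatively compact neighborhood of $a$. For $c\in\cc$, let $\mathcal K_c$ be the kernel of multiplication by $w_1-c$ on $\oo/(J,G)$. These coherent subsheaves have disjoint supports, and increasing sequences of coherent subsheaves are stationary on relatively compact sets (see \cite[Chapter 5]{GR}). So only finitely many $\mathcal K_c$ are nonzero on $U$.

We can thus choose $b\in Z\cap U$ such that $\mathcal K_c=0$ on $U$ for $c=w_1(b)$. The sequence
$$0\to\mathcal G_b\to\oo_b/J\to\oo_b/(J,G)\to0$$
remains exact modulo $w_1-c$, and $\mathcal G_b/(w_1-c)\mathcal G_b\neq0$ by Nakayama's lemma. This means that, on the hyperplane $\{w_1=c\}$, the restriction of $G$ does not belong to the restriction of $J$ at $b$. These restrictions satisfy the hypotheses of the proposition with one variable less, a contradiction.\qed

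\subsection{The upper bound}
\noindent{\it Proof of Theorem \ref{thA}(i):} A set of degree $1$ is smooth, so we may assume that $X$ has degree exactly $d\geq2$. We use the notations of subsection \ref{sheets}, and we take $N$ from Proposition \ref{chev} with $q=p+1$ and $D=2d-2$. Then
$$dN=2(p+1)d\,\big(2d(d-1)\big)^{2^{p+1}}\leq d^{\,p+2}\,d^{\,3\cdot2^{p+1}}\leq d^{2^{p+3}}.$$
Let $k\geq dN$, and let $F$ be of class $C^k$ near $a$ and holomorphic on $X_{\rm reg}$. We set $x_0=\pi(a)$ and extend $F$ by $0$ near the other points of $\pi^{-1}(x_0)$. Let $g$ be the restriction of $F$ to $X$.

Fix $x_1$ near $x_0$. Let $G$ be the holomorphic function near $\pi^{-1}(x_1)$ which is equal, near each point of this fiber, to the holomorphic part of the Taylor polynomial of order $k$ of $F$ at that point. We claim that the coefficients of $Q_{g-G}$ belong to $\mm_{x_1}^N$.

Consider a line $x=x_1+s\xi$ which is not contained in $\Sigma$, and set $s=t^L$ with $L=d!$. By Puiseux's theorem, the points of $X$ above this line are given by holomorphic arcs $\gamma_1(t),\ldots,\gamma_d(t)$, and $\gamma_i$ is a power series in $t^{L/d_i}$ for some $d_i\leq d$. Thus
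$$\gamma_i(t)-\gamma_i(0)=O(|t|^{L/d}).$$
For small $t\neq0$ the point $\gamma_i(t)$ is regular, so $F\circ\gamma_i$ is holomorphic. Lemma \ref{taylor}, applied to the single arc $\gamma_i$, shows that $(g-G)\circ\gamma_i$ vanishes to an order greater than $kL/d\geq NL$. The coefficients of $Q_{g-G}$ are therefore $O(|s|^N)$ on the line. The admissible directions $\xi$ are dense, and the claim follows.

By Lemma \ref{member}, $Q_G\in J\oo_{(x_1,y_1)}$ for all $y_1$. Hence $Q_g\in J\oo_w+\mm_w^N$ at every point $w=(x_1,y_1)$ with $x_1$ near $x_0$. Proposition \ref{chev} gives $Q_g\in J\oo_{(x_0,y_0)}$ for all $y_0$, and $g$ is holomorphic by Lemma \ref{member}.\qed

\subsection{The lower bound}
We first turn an element of the socle of a graded ring into a differentiable function. The coefficients $a_i$ below are of the kind used for the continuous closure of an ideal in \cite{Br}.

\begin{proposition}\label{rees}
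Let $I\subset\cc[x_1,\ldots,x_s]$ be generated by nonzero forms $f_1,\ldots,f_q$ of degree at most $D$. Let $h\notin I$ be a form of degree $\rho>D$ such that $x_jh\in I$ for all $j$. Let $X$ be the image of
$$\Phi:\cc^{s+1}\to\cc^{s+q+1},\qquad\Phi(x,t)=(x,tf_1(x),\ldots,tf_q(x),t^2).$$
Then $X$ is an irreducible algebraic set of dimension $s+1$ and degree at most $(D+1)^{s+1}$, and $\kappa(X,0)\geq\rho-D$.
\end{proposition}
\pr The map $\Phi$ is finite and its components have degree at most $D+1$. So the assertions on $X$ as an algebraic set follow from B\'ezout's theorem.

We write $x_jh=\sum_ic_{ji}f_i$ with $c_{ji}$ homogeneous, and we set
$$a_i(x)=|x|^{-2}\sum_j\overline{x_j}\,c_{ji}(x).$$
Then $h=\sum a_if_i$, and $a_i$ is homogeneous of degree $\rho-\deg f_i\geq\rho-D$. By Lemma \ref{hom}, the function $F(x,u,\tau)=\sum a_i(x)u_i$ is of class $C^{\rho-D-1}$. We have $F\circ\Phi=th(x)$. So $F$ is equal to $u_1h/f_1$ on $X\cap\{f_1\neq0\}$, and being continuous it is holomorphic on $X_{\rm reg}$.

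Suppose that $F=G$ on $X$ with $G\in\oo_0$. Differentiating $G\circ\Phi=th$ with respect to $t$ at $t=0$, we get
$$h(x)=\sum_i\frac{\partial G}{\partial u_i}(x,0,0)f_i(x).$$
Taking the homogeneous part of degree $\rho$ gives $h\in I$, a contradiction.\qed

\medskip
\noindent{\it Proof of Theorem \ref{thA}(ii):} We use the following result of Bayer and Stillman \cite{BS}, based on \cite{MM}. There is an absolute constant $c_0$ such that, for all integers $r\geq1$ and $e\geq3$, some homogeneous ideal in at most $c_0r$ variables is generated in degree at most $e+2$ and has a minimal first syzygy of degree at least $e^{2^{r-1}}$. The quotient $M$ by this ideal has Castelnuovo--Mumford regularity $\rho\geq e^{2^{r-1}}-2$.

For a finitely generated graded module $M$ and a general linear form $l$, we have (see \cite[Chapter 4]{Ei})
$$\reg M=\max\big(\reg H^0_{\mm}(M),\ \reg M/lM\big),$$
where $\reg H^0_\mm(M)$ is the top degree of the submodule of elements killed by a power of the irrelevant ideal $\mm$. We apply this formula repeatedly. We obtain an ideal $I$ in $s\leq c_0r$ variables, generated in degree at most $e+2$, such that $H^0_\mm(\cc[x]/I)$ has top degree $\rho$. A nonzero element of this degree is represented by a form $h\notin I$ with $x_jh\in I$ for all $j$.

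For $r\geq3$, Proposition \ref{rees} now gives an irreducible $X$ of dimension $s+1\leq c_0r+1$ and degree at most $(e+3)^{s+1}$, with
$$\kappa(X,0)\geq e^{2^{r-1}}-e-4\geq e^{2^{r-2}}.$$
Given $p$ large and $d\geq6^p$, we take $r=\lfloor(p-1)/c_0\rfloor$ and $e=\lfloor d^{1/p}\rfloor-3$. Then $e\geq3$, $e\geq d^{1/(2p)}$ and $\deg X\leq d$. The product $X\times\cc^{p-s-1}$ has dimension $p$ and the same degree. Its critical degree at $0$ is at least $d^{2^{r-2}/(2p)}$, which exceeds $d^{2^{cp}}$ for $c=1/(2c_0)$ and $p$ large.\qed

\section{Estimates for curves and for $S_2$ spaces}\label{sec4}
\subsection{The sheets of a curve}
Let $(X,0)\subset(\cc^n,0)$ be a reduced curve germ with $r$ branches, and let $\oo_X$ be its local ring. If $x:(X,0)\to(\cc,0)$ is finite of degree $m_x$, then $\oo_X$ is a free $\cc\{x\}$-module, with a basis $(b_j)$. Its discriminant $\det(\operatorname{tr}(b_ib_j))$ vanishes to the order
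\begin{equation}\label{disc}
2\delta+m_x-r=\mu+m_x-1.
\end{equation}
Indeed, the discriminant of the normalization has order $m_x-r$, and $\oo_X$ has codimension $\delta$ in the normalization.

We now take for $x$ a generic linear form, so that $m_x=m$ and $|z|\leq C|x|$ on $X$. We set $x=t^L$ with $L=m!$. The points of $X$ above $x$ are given by holomorphic arcs $\gamma_1(t),\ldots,\gamma_m(t)$. Let $V=\cc\{t\}$, let $\mathbb K$ be its field of fractions, and let $v=\operatorname{ord}_t/L$, so that $v(x)=1$. We identify a weakly holomorphic function $g$ with the vector $(g_i)=(g\circ\gamma_i)\in V^m$.

The module $R=\bigoplus_jVb_j$ is a subalgebra of $V^m$. The square of $\det(b_j\circ\gamma_i)$ is the discriminant, so by \eqref{disc}
$$\Delta:=v\big(\det(b_j\circ\gamma_i)\big)=\frac{\mu+m-1}2.$$
For $i\neq j$, let $e_{ij}=v(\gamma_i-\gamma_j)$ be the least valuation of a coordinate of $\gamma_i-\gamma_j$. We fix a generic linear form $y$, so that $v(y_i-y_j)=e_{ij}$ for all $i\neq j$. Finally we set
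$$S=\{u\in V^m:\ v(u_i-u_j)\geq e_{ij}\text{ for all }i\neq j\}.$$
This is the module of vectors whose first divided differences are bounded. It is the analogue over $V$ of the Lipschitz saturation of \cite{PT}.

\begin{lemma}\label{three}
If $k$ is an integer with $k\geq\Delta/3$, then $x^kS\subset R$.
\end{lemma}
\pr If $m=1$ then $R=V^m$, so we assume $m\geq2$. Let $\langle w,u\rangle=\sum w_su_s$, and let $R^\vee=\{w\in\mathbb K^m:\ \langle w,R\rangle\subset V\}$. Since $R^{\vee\vee}=R$, it suffices to prove the following: if $w\in R^\vee$, $u\in S$ and $v(\langle w,u\rangle)=-\sigma<0$, then $3\sigma\leq\Delta$.

By the theorem on elementary divisors, $R^\vee$ has a basis $(t^{-n_s}\epsilon_s)$, where $(\epsilon_s)$ is a basis of $V^m$, $n_s\geq0$ and $\sum n_s=L\Delta$. Consequently, every minor of a matrix whose rows are in $R^\vee$ has valuation at least $-\Delta$. We will find a minor of valuation at most $-3\sigma$.

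Set $\omega_s=-v(w_s)$. Choose $i$ for which $\omega_i$ is maximal, and then $j\neq i$ for which $\omega_j-e_{ij}$ is maximal. We subtract from $u$ its Newton interpolant on these two sheets:
$$u'=u-u_i-\frac{u_j-u_i}{y_j-y_i}\,(y-y_i).$$
The divided difference in this formula belongs to $V$, so $u-u'\in R\cap S$. Therefore $u'\in S$ and $v(\langle w,u'\rangle)=-\sigma$. Since $u'_i=u'_j=0$, there exists $l\notin\{i,j\}$ with $v(w_lu'_l)\leq-\sigma$, and we have $v(u'_l)\geq\max(e_{il},e_{jl})$. Hence $\omega_l\geq\sigma+\max(e_{il},e_{jl})$. The choice of $i$ and $j$ now yields
$$\omega_l-e_{jl}\geq\sigma,\qquad
\omega_i-e_{il}\geq\omega_l-e_{il}\geq\sigma,\qquad
\omega_j-e_{ij}\geq\omega_l-e_{il}\geq\sigma.$$

As $R$ is a ring containing $y$, the vectors $w$, $yw$ and $y^2w$ belong to $R^\vee$. Their minor on the columns $i,j,l$ is, up to sign,
$$w_iw_jw_l\,(y_i-y_j)(y_i-y_l)(y_j-y_l).$$
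Adding the three inequalities, we see that its valuation is at most $-3\sigma$.\qed

\medskip
\noindent{\it Proof of the inequality in Theorem \ref{thB}:} We may assume that $a=0$ and that $X$ is singular. Then $k=\lceil\Delta/3\rceil\geq1$. Let $F$ be of class $C^k$ and holomorphic on $X_{\rm reg}$, and set $E=F-T$. We have $E(z)=o(|z|^k)$ and $dE(z)=o(|z|^{k-1})$. By the mean value inequality,
$$E(\gamma_i(t))=o(|x|^k),\qquad E(\gamma_i(t))-E(\gamma_j(t))=o(|x|^{k-1+e_{ij}}).$$
Let $g$ be the restriction of $F-H$ to $X$. Lemma \ref{taylor} gives
$$v(g_i)>k,\qquad v(g_i-g_j)>k-1+e_{ij}.$$
All these valuations are multiples of $1/L$, so $g\in tx^{k-1}S$. By Lemma \ref{three}, $xg\in tR$.

Now write $g=\sum\varphi_j(x)b_j$, with $\varphi_j$ meromorphic in $x$. The inclusion $xg\in tR$ means that $v(\varphi_j)>-1$. Since the order of $\varphi_j$ in $x$ is an integer, $\varphi_j$ is holomorphic. So $g\in\oo_X$.\qed

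\subsection{Slicing}
\noindent{\it Proof of the upper bounds in Theorem \ref{thC}:} Let $k=\lceil\ell/6\rceil$, let $F$ be of class $C^k$ and holomorphic on $X_{\rm reg}$, and let $g=F|_X$. We choose a small finite representative $\pi:X\to U$ and denote by $\mathcal A$ the direct image of the structure sheaf of $X$.

Condition $S_2$ implies that $\mathcal A$ is reflexive. So it is locally free outside an analytic set of codimension at least $2$, and its sections extend across such sets (see \cite{Se}). Where $\mathcal A$ is free with basis $(b_j)$, the discriminant divisor is defined by $\det(\operatorname{tr}(b_ib_j))$. Where this determinant does not vanish, $\pi$ is unramified and $g$ is a section of $\mathcal A$. It therefore suffices to show that $g$ is a section of $\mathcal A$ near each point where $\mathcal A$ is free and the support of the discriminant is smooth.

Near such a point, we choose coordinates $(x,u)\in\cc\times\cc^{p-1}$ in which the discriminant is $x^{\ell'}$ times a unit, with $\ell'\leq\ell$. We write $g=\sum\varphi_jb_j$, where $\varphi_j$ is holomorphic for $x\neq0$. For fixed $u$, let $X_u$ be the analytic subspace of $X$ lying above the disc parametrized by $x$. It is flat over this disc and unramified above $x\neq0$, so it is a reduced curve.

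By \eqref{disc}, and since $m_x\geq m$, we have $\mu+m-1\leq\ell'$ at each point of $X_u$ above $x=0$. Theorem \ref{thB} shows that $g$ is holomorphic on $X_u$, that is, $\varphi_j(\cdot,u)$ is holomorphic at $x=0$. The negative Laurent coefficients of $\varphi_j$ thus vanish for all $u$, and $\varphi_j$ is holomorphic.

If $X$ is algebraic of degree $d$, we use the projection of subsection \ref{sheets}. The discriminant of $P$ is that of the family $1,y,\ldots,y^{d-1}$. Its divisor therefore dominates the discriminant divisor of $\pi$, and in particular that of the germ of $\pi$ at $a$. Its degree is at most $d(d-1)$, so $\ell\leq d(d-1)$.\qed

\section{Weighted homogeneous curves and divided differences}\label{sec5}
In this section $X$ is the curve \eqref{wh} and $y_i=c_ix^\lambda$. For $g$ weakly holomorphic on $X$, we set
$$Dg(x)=g(x,\cdot)[y_1,\ldots,y_m]=x^{-\lambda(m-1)}\sum_{i=1}^mw_i\,g(x,y_i).$$
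This expression is symmetric in the $y_i$, so it is a meromorphic function of $x$. Theorem \ref{thD} follows from the next two propositions.

\subsection{Construction of smooth extensions}
\begin{proposition}
If $k\geq0$ is an integer with $k<\max(W-(\lambda-1)\nu,W/\lambda)$, then $\kappa(X,0)>k$.
\end{proposition}
\pr Choose $\alpha$ and $\beta$ with $\alpha+\beta=\nu$ and $A:=\sum w_ic_i^\alpha\overline{c_i}^{\,\beta}\neq0$. Since $P$ is a polynomial, multiplication by $\theta=e^{2i\pi\lambda}$ permutes the $c_i$. This gives $A=\theta^{\alpha-\beta-m+1}A$, so $W-\lambda\alpha+\lambda\beta$ is an integer. The function
$$\Psi(x,y)=|x|^{-2\lambda\beta}\,x^{W-\lambda\alpha+\lambda\beta}\,y^\alpha\overline y^{\,\beta}$$
is thus well defined for $x\neq0$, and $\Psi(x,y_i)=x^Wc_i^\alpha\overline{c_i}^{\,\beta}$. We set
$$F_1=\Psi\cdot\chi\big(|y|^2/|x|^2\big),\qquad F_2=\Psi\cdot\chi\big(|y|^2/|x|^{2\lambda}\big),$$
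both extended by $0$ on $\{x=0\}$. They are smooth outside the origin. The function $F_1$ is homogeneous of degree $W-(\lambda-1)\nu$, and $F_2$ is weighted homogeneous of degree $W$ for the weights $(1,\lambda)$. By Lemma \ref{hom}, at least one of them is of class $C^k$.

Near $0$, they have the same restriction $g$ to $X$. It is holomorphic on $X\setminus\{0\}$, and $Dg=Ax^{\varepsilon-1}$. Suppose that $g$ has a holomorphic extension $G$. If $\varepsilon=0$, then $Dg$ is holomorphic by \eqref{cauchy}. If $\varepsilon=1$, then $G(0,\cdot)=0$ and \eqref{cauchy} gives $Dg(0)=0$. In both cases we get a contradiction.\qed

\subsection{Construction of holomorphic extensions}
\begin{proposition}
If $k$ is an integer with $k\geq\max(W-(\lambda-1)\nu,W/\lambda)$, then $\kappa(X,0)\leq k$.
\end{proposition}
\pr Let $F$ be of class $C^k$ and holomorphic on $X_{\rm reg}$, and set $g=F|_X$ and $E=F-T$. Taylor's formula in the variable $y$ gives, as $(x,y)\to0$,
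$$E(x,y)=\sum_{\alpha+\beta\leq k}a_{\alpha\beta}(x)\,y^\alpha\overline y^{\,\beta}+o(|y|^k),\qquad a_{\alpha\beta}(x)=o(|x|^{k-\alpha-\beta}).$$
We insert this in $\sum w_iE(x,y_i)$. The terms with $\alpha+\beta<\nu$ cancel, by the definition of $\nu$. The other terms are $o(|x|^{k+(\lambda-1)\nu})$, and the remainder is $o(|x|^{\lambda k})$. So the sum is $o(|x|^W)$.

We set $x=t^L$, with $\lambda L$ an integer, and apply Lemma \ref{taylor}. It shows that $D(g-H)$ has order in $x$ greater than $W-\lambda(m-1)=\varepsilon-1$. This order is an integer, so $D(g-H)\in x^\varepsilon\cc\{x\}$. Together with \eqref{cauchy} for $H$, this proves:
\begin{enumerate}[(a)]
\item $Dg$ is holomorphic;
\item if $\varepsilon=1$, then $Dg(0)$ is the coefficient of $y^{m-1}$ in $g(0,y)$.
\end{enumerate}
For (b), note that $g(0,\cdot)$ is holomorphic and that $k\geq W/\lambda=m-1$, so $H(0,\cdot)$ and $g(0,\cdot)$ have the same coefficient of $y^{m-1}$. Applying the same argument to $y^jF$, we get (a) and (b) for every $y^jg$.

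Let $G=\sum_{l<m}G_l(x)y^l$ be the polynomial which interpolates $g$ at $y_1,\ldots,y_m$. For $0\leq j<m$ we have
$$D(y^jg)=G_{m-1-j}+\sum_{l>m-1-j}G_l\,h_{l+j-m+1}(y_1,\ldots,y_m),$$
where $h_s$ is the complete symmetric polynomial of degree $s$. For $s\geq1$, $h_s(y_1,\ldots,y_m)$ is holomorphic in $x$ and vanishes at $0$. By (a) and induction on $j$, all the $G_l$ are holomorphic. If $\varepsilon=0$, then $G$ is the required extension.

If $\varepsilon=1$, (b) shows that $G_l(0)$ is the coefficient of $y^l$ in $g(0,y)$. So $g(0,y)-G(0,y)=y^m\varphi(y)$ with $\varphi$ holomorphic. Since $P(0,y)=y^m$, the function $G+P\varphi$ extends $g$.\qed

\section{Examples}\label{sec6}
\begin{example}[Equality in Theorem \ref{thB}]
For $X=\{y^m=x^q\}$ with $q\geq m\geq3$, we have $\kappa(X,0)=\lceil q(m-2)/m\rceil$.
\end{example}
Here $\lambda=q/m$, the $c_i$ are the $m$-th roots of unity and $w_i=c_i/m$. So $\sum w_i=0$ and $\sum w_i\overline{c_i}=1$, whence $\nu=1$. The maximum in Theorem \ref{thD} is then $\lambda(m-2)$. On the other hand, $\mu+m-1=q(m-1)$. For $m=3$ and $m=4$ we have $(m-2)/m=(m-1)/6$, which gives the cases of equality in Theorem \ref{thB}.

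\begin{example}[Quadratic growth]
For $e\geq2$, the curve $X=\{(y-x^e)^3=y^{3e}\}$ has degree $3e$, and $\kappa(X,0)\geq e^2$.
\end{example}
Let $M=e^2$. In the coordinates $x$ and $u=y-x^e$, the germ of $X$ consists of three branches $u=x^Mc_\theta(x)$. Here $\theta$ runs over the cube roots of unity, $c_\theta$ is holomorphic and $c_\theta(0)=\theta$. The matrix with rows $(1,\theta,\overline\theta)$ is invertible. So there are smooth functions $q_0,q_1,q_2$ of $x$ near $0$ such that $q_0+q_1c_\theta+q_2\overline{c_\theta}=\overline\theta$ for each $\theta$. By Lemma \ref{hom},
$$F=\big(q_0x^{2M-1}+q_1x^{M-1}u+q_2x^{2M-1}\overline x^{\,-M}\overline u\big)\,\chi\big(|u|^2/|x|^2\big)$$
is of class $C^{M-1}$. It is equal to $\overline\theta x^{2M-1}$ on the branch $\theta$. Its divided difference on the three branches is $x^{-1}(1+O(x))$, so by \eqref{cauchy} it has no holomorphic extension.

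Taking $e=\lfloor d/3\rfloor$, adding $d-3e$ lines which avoid the origin, and forming the product with $\cc^{p-1}$, we obtain the last assertion of Theorem \ref{thC}.

\begin{example}[The conduction number]\label{excond}
For each $d\geq2$, there is a surface $X$ with an isolated singularity at $0$, of conduction number $1$, such that $\kappa(X,0)\geq(d-1)/2$.
\end{example}
Let $Y$ be the normal surface $z^d=x^d+y^d$ in $\cc^3$, and let $X$ be its image under the map $(xz^j,yz^j)_{0\leq j<d}$. This map is finite, injective, and immersive outside $0$, so $Y$ is the normalization of $X$. The local ring $\oo_Y$ is free over $\cc\{x,y\}$ with basis $1,z,\ldots,z^{d-1}$. Hence $\oo_X=\cc+(x,y)\oo_Y$. The maximal ideal of $\oo_X$ is thus an ideal of $\oo_Y$, and $z^{d-1}\notin\oo_X$. So the conduction number is $1$.

We denote by $u$ and $v$ the coordinates which restrict to $xz$ and $yz$. The function
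$$F=\left(\frac{\overline xu+\overline yv}{|x|^2+|y|^2}\right)^{d-1}\chi\left(\frac{|u|^2+|v|^2}{(|x|^2+|y|^2)^2}\right)$$
is equal to $z^{d-1}$ on $X$. It is smooth on $\cc^4\setminus\{0\}$ and weighted homogeneous of degree $d-1$ for the weights $(1,1,2,2)$. By Lemma \ref{hom}, it is of class $C^k$ whenever $2k<d-1$.

\begin{example}[Dependence on real geometry]
Let $M\geq3$, let $c\neq0,1$ and let $X_c=\{y(y-x^M)(y-cx^M)=0\}$. Then $\kappa(X_c,0)=2$ if $c$ is real, and $\kappa(X_c,0)=M$ otherwise.
\end{example}
The divided difference of complex conjugation at $0,1,c$ vanishes exactly when $c$ is real. So $\nu=2$ in the first case and $\nu=1$ in the second, and Theorem \ref{thD} applies with $W=2M-1$. In particular, the Galois conjugate curves given by $c=\sqrt[3]2$ and $c=e^{2i\pi/3}\sqrt[3]2$ have critical degrees $2$ and $M$.

Consider now the surface $X=\{y(y-x^M)(y-zx^M)=0\}$ in $\cc^3$. If $c$ is not real, the function
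$$\frac{x^{M-1}y-x^{2M-1}\overline x^{\,-M}\overline y}{z-\overline z}\,\chi\big(|y|^2/|x|^2\big)$$
is of class $C^{M-1}$ near $(0,0,c)$. Its values on the three sheets are $0$, $0$ and $x^{2M-1}$, so its divided difference has a pole along $x=0$. Hence $\kappa(X,(0,0,c))\geq M$.

If $c\neq0,1$ is real, let $F$ be of class $C^2$ near $(0,0,c)$ and holomorphic on $X_{\rm reg}$. The coefficients of its interpolation polynomial in $y$ are holomorphic in $(x,z)$ for $x\neq0$. Their negative Laurent coefficients in $x$ vanish for real $z$, because $\kappa(X_z,0)=2$, and therefore they vanish identically. So $\kappa(X,(0,0,c))\leq2$, and the function $a\mapsto\kappa(X,a)$ is not upper semicontinuous.

\end{document}
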